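# The order of the phase transition for Fibonacci unimodal maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to bounded factors, the geometric pressure near its phase transition for every map in the piecewise linear Fibonacci family of Bruin and Todd. When there is a wild attractor the pressure is $C^\infty$, which answers their question. The method does not need linearity: it classifies the transition for real-analytic Fibonacci maps with negative Schwarzian derivative and critical order at least 4. It also produces $C^\infty$ unimodal maps whose geometric pressure is $C^\infty$ but not analytic.

## 1. Previous work and new results

Throughout, $f$ is an even unimodal map with maximum at $0$ and cutting times $S_0=1$, $S_1=2$, $S_k=S_{k-1}+S_{k-2}$. Put $\gamma=(1+\sqrt5)/2$ and
$$P(t)=\sup_\mu\Big(h_\mu-t\int\log|f'|\,d\mu\Big),\qquad t>0,$$
where $\mu$ ranges over invariant probability measures on the core $[f^2(0),f(0)]$. Let $t_1$ be the first zero of $P$. For the maps considered here, $P=0$ on $[t_1,\infty)$. The symbol $\asymp$ means that the ratio lies between two positive constants.

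**The piecewise linear family.** Bruin and Todd [BT] constructed countably piecewise linear Fibonacci maps $f_\lambda$, $0<\lambda<1$, with a wild attractor exactly when $\lambda>1/2$. They showed that $P$ is analytic below $t_1$. Here $t_1=1$ for $\lambda\le1/2$, and $t_1=-\log4/\log[\lambda(1-\lambda)]$ otherwise. For $\lambda\ge1/2$ their Theorem D states
$$c\,e^{-\pi\Gamma/\sqrt{t_1-t}}<P(t)<C\,e^{-\frac56\Gamma/\sqrt{t_1-t}},\qquad \Gamma=\frac{2\log\gamma}{\sqrt{-\log[\lambda(1-\lambda)]}}.$$
They left open whether $P$ is $C^\infty$ at $t_1$. Bruin, Terhesiu and Todd [BTT, §8.5] later found the sharp power law for $\gamma^{-2}<\lambda<1/2$.

**Smooth maps.** Analyticity below $t_1$ is proved in [PR], and first-order transitions are studied in [IT]. Fibonacci polynomials of large degree have wild attractors [BKNS]. The works [AL, MS, DG] relate such attractors to renormalization and dimension, but do not give the order of the transition. Coronel and Rivera-Letelier [CR1, CR2] constructed non-recurrent maps whose pressure has infinite-order contact at a transition, and showed that it is $C^2$ there.

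**Theorem A.** *For $f_\lambda$, as $t\uparrow t_1$,*
$$P(t)\asymp\begin{cases}
1-t,&\lambda<\gamma^{-2},\\
(1-t)/|\log(1-t)|,&\lambda=\gamma^{-2},\\
(1-t)^{\log\gamma/\log((1-\lambda)/\lambda)},&\gamma^{-2}<\lambda<1/2,\\
\exp\big(-\tfrac\pi4\Gamma/\sqrt{1-t}\big),&\lambda=1/2,\\
\exp\big(-\tfrac\pi2\Gamma/\sqrt{t_1-t}\big),&\lambda>1/2.
\end{cases}$$
*For $\lambda\ge1/2$, $P$ is $C^\infty$ on $(0,\infty)$.*

The second, fourth and fifth lines and the smoothness are new. They also correct two endpoint cases of [BT, Theorem D]: the upper bound at $\lambda=1/2$, since $\pi/4<5/6$, and the lower bound at $\lambda=\gamma^{-2}$. We do not use that theorem.

Let $\mathcal F_\ell$ be the class of even real-analytic Fibonacci maps with negative Schwarzian derivative and even critical order $\ell\ge4$. It contains the Fibonacci polynomial $c_\ell-x^\ell$.

**Theorem B.** *There are $t_\infty\in(0,1]$, $\kappa>0$ and a positive function $\alpha$ on $(t_\infty,1]$, depending only on $\ell$, such that every $f\in\mathcal F_\ell$ has $t_\infty\le t_1\le1$ and satisfies the following as $t\uparrow t_1$.*

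*(i) If $t_1>t_\infty$ and $\alpha=\alpha(t_1)$, then*
$$P(t)\asymp\begin{cases}t_1-t,&\alpha>1,\\ (t_1-t)/|\log(t_1-t)|,&\alpha=1,\\ (t_1-t)^{1/\alpha},&\alpha<1.\end{cases}$$

*(ii) If $t_1=t_\infty$, then $P$ is $C^\infty$ near $t_1$ and*
$$P(t)\asymp\exp\big(-\kappa'/\sqrt{t_1-t}\big),\qquad\text{where }\kappa'=\kappa\text{ or }\kappa'=\kappa/2.$$

**Theorem C.** *Let $f\in\mathcal F_\ell$ have a wild attractor, as the Fibonacci polynomial does for large $\ell$. There are $C^\infty$ Fibonacci maps of each of the following kinds. They agree with $f$ near $\omega(0)$, have a wild attractor, and satisfy the conclusions of Theorem B.*

*(a) Maps with $t_1=t_\infty$. Their pressure is $C^\infty$ on $(0,\infty)$ but not analytic.*

*(b) Maps with $t_1\in(t_\infty,1)$ arbitrarily close to $1$. Their transition has finite order.*

I know of no earlier smooth interval map whose geometric pressure was proved to be $C^\infty$ across a phase transition. Part (b) shows that a wild attractor does not force infinite order, although it does in the family $f_\lambda$. I do not determine which alternative of Theorem B holds for a given polynomial.

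The inducing scheme is that of [BT]. Comparison with a limiting random walk follows [MS], and twisted pressures for reflected walks appear in [GJK]. That a collision of two roots produces the scale $e^{-c/\sqrt{t_1-t}}$ is familiar from Kosterlitz–Thouless transitions, and underlies the saddle-node argument in [BT].

## 2. A general theorem

Let $d_k$ be the smallest positive zero of $f^{S_k}$. Put $q_k=|f^{S_k}(0)|$, and let $\phi_k=\pm f^{S_k}$ with $\phi_k(0)=q_k$. Write $j'=\max(j-1,1)$. We use these standard combinatorial facts (see [BT, §2]):

- $q_0>q_1>d_0>q_2>d_1>q_3>\cdots$;
- $\phi_k$ decreases on $[0,d_{k-1}]$ for $k\ge1$;
- $\phi_{j-1}$ maps $[d_j,d_{j-1}]$ onto $[0,d_{j'-1}]$ for $j\ge1$.

*Level* $j\ge1$ is the interval $[0,d_{j-1}]$, rescaled to $[0,1]$. Define
$$a_j(x)=\frac{d_j}{d_{j-1}}x,\qquad b_j(x)=\frac{\phi_{j-1}^{-1}(d_{j'-1}x)}{d_{j-1}},\qquad x\in[0,1].$$
The two images tile $[0,1]$. Regard $a_j$ as an edge $j\to j+1$ of time $0$, and $b_j$ as an edge $j\to j'$ of time $S_{j-1}$.

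For a path $w=g_1\cdots g_n$, put $g_w=g_1\circ\cdots\circ g_n$, $|w|=n$ and $[w]=g_w([0,1])$. Let $\tau(w)$ be its total time. Every point of a level has an itinerary, which is an infinite path. Norms without subscripts are supremum norms.

Assume the following for some $\rho<1$.

- **(H1)** The maps $a_j,b_j$ are $C^2$ embeddings, bounded in $C^2$. They converge in $C^1$, at rate $O(\rho^j)$, to $C^2$ embeddings $a,b$.
- **(H2)** $\|g_w'\|\le C\rho^{|w|}$ for all paths.
- **(H3)** $P(t)$ is the supremum of the pressures of the compact invariant subsets of the core that omit $0$.

By (H1) and (H2), the functions $\log|g_w'|$ are uniformly Lipschitz. We call this *bounded distortion*. Compositions of $a$ and $b$ also satisfy (H2).

Put $A_tu=|a'|^t\,u\circ a$, $B_tu=|b'|^t\,u\circ b$ and
$$M_{t,s}=e^sA_t+e^{-s}B_t.$$
We use the classical Ruelle–Perron–Frobenius theorem [Ba]. For real parameters, on Lipschitz or Hölder functions, $M_{t,s}$ has a spectral gap and a simple leading eigenvalue $e^{\psi(t,s)}$. It has a positive eigenfunction $v_{t,s}$, normalized by $\int v_{t,s}\,dx=1$, and a positive eigenmeasure. Both $\psi$ and $v$ extend holomorphically near the real parameters.

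We have $\psi_t<0$ by (H2). Also $\psi_{ss}>0$, because the step $\pm1$ is not cohomologous to a constant. Moreover $\psi\to\infty$ as $|s|\to\infty$, $\psi(0,s)>0$, and $\psi(1,0)=0$. Hence there is a unique pair $(t_\infty,s_*)$ at which $\psi=\psi_s=0$, and $0<t_\infty\le1$.

The function $\psi(t,\cdot)$ has no real root for $t<t_\infty$, and two simple roots $s_-(t)<s_+(t)$ for $t>t_\infty$. Define
$$\alpha(t)=\frac{s_+(t)-s_-(t)}{\log\gamma},\qquad \kappa=\pi\log\gamma\sqrt{\frac{\psi_{ss}(t_\infty,s_*)}{2|\psi_t(t_\infty,s_*)|}},\qquad \delta=\psi_s(1,0).$$

**Theorem 1.** *Under (H1)–(H3), the conclusions of Theorem B hold with these $t_\infty,\alpha,\kappa$. In addition:*

- *if $\delta<0$, then $t_\infty<t_1=1$;*
- *if $\delta=0$, then $t_\infty=t_1=1$ and $\kappa'=\kappa/2$;*
- *if $\delta>0$, then $t_1<1$;*
- *if $f$ has a wild attractor, then $\delta>0$.*

Sections 3–7 prove Theorem 1. Section 8 deduces Theorems A and B, and Section 9 proves Theorem C.

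## 3. Comparison and harmonic sequences

For a sequence $H=(H_j)$ of continuous functions on $[0,1]$, let
$$(L_{t,p}H)_j=\sum_{\text{edges }g:\,i\to j}e^{-p\tau(g)}|g'|^t\,H_i\circ g.$$
Call $H$ a *supersolution* where $LH\le H$, and a *subsolution* where $LH\ge H$. Let $\mathbf 1_j$ equal $1$ on level $j$ and $0$ elsewhere. The operator $L_{1,0}$ preserves $\sum_j\int H_j\,dx$.

Restricted to the levels $K,\dots,M$, with $K<M$, $L_{t,p}$ is the Ruelle operator of a transitive system of finite type. Let $P_{K,M}(t)$ be the unique $p$ for which its spectral radius is $1$. Put $P_K=\sup_MP_{K,M}$.

**Lemma 2.**

*(a) $P=P_1\ge0$, and $0<t_1\le1$.*

*(b) If $H\ge0$ is a positive supersolution of $L_{t,p}$ on the levels $\ge K$, then $P_K(t)\le p$. For $K=1$ a power of $L_{t,p}$ may be used instead.*

*(c) If $L_{t,p}$ has a nonzero, nonnegative, finitely supported subsolution, then $P(t)\ge p$.*

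*(d) Let $\mathcal W$ be a family of loops at level $K$ staying in levels $\ge K$, none an initial segment of another. If $p\ge P_K(t)$ and $0<t\le2$, then*
$$\sum_{w\in\mathcal W}\|g_w'\|^te^{-p\tau(w)}\le C.$$
*The corresponding sum $\Sigma(t,p)$ over all loops at level $1$ converges for $p>P(t)$ and diverges for $p<P(t)$.*

*Proof.* (a) Every orbit in the core enters $[-d_0,d_0]$. After identifying $x$ with $-x$, the paths in levels $\le M$ code a compact invariant set omitting $0$. Every compact invariant set omitting $0$ is covered in this way for some $M$. The coding is finite-to-one, and rescaling changes the potential by a coboundary. Abramov's formula and (H3) give $P=P_1$.

The loops $a_jb_{j+1}$ have bounded logarithmic derivative and time tending to infinity, so $P\ge0$. Finally, $P_{1,2}(0)>0$, and preservation of the integral gives $P_1(1)\le0$.

(b), (c) Iterate the inequality for the restricted operators.

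(d) Suppose a finite subfamily had $\sum\inf|g_w'|^te^{-p\tau(w)}>1$. Its concatenations would give $P_{K,M}(t)>p$ for some $M$. Bounded distortion now gives the bound. Apply it to the loops of each fixed length and use $\tau(w)\ge|w|/2$ to obtain convergence of $\Sigma$. Divergence follows from a finite restriction. ∎

Let $(L_t^\infty H)_j=A_tH_{j-1}+B_tH_{j+1}$, with $H_0=0$ unless a formula defines it. By (H1), locally uniformly in $t$,
$$\|(L_{t,0}H-L_t^\infty H)_j\|\le C\rho^j\max_{|i-j|\le1}\|H_i\|_{\rm Lip}.\tag{1}$$
The same bound holds for $\partial_t(L_{t,0}-L_t^\infty)$.

Put $E^s_j=e^{-sj}v_{t,s}$, so that $L_t^\infty E^s=e^{\psi(t,s)}E^s$. For bounded real $s$ and $p\ge0$,
$$(L_{t,0}E^s)_j=\big(e^{\psi(t,s)}+O(\rho^j)\big)E_j^s,\tag{2}$$
$$\|(L_{t,p}H-L_{t,0}H)_j\|\le Cp\gamma^j\max_{|i-j|\le1}\|H_i\|.\tag{3}$$

Call a sequence $h$ *regular* if it is positive and the functions $\log h_j$ are uniformly Lipschitz.

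**Lemma 3.** *(a) There is a regular $h$ with $L_{t_1,0}h=h$.*

*(b) Suppose $h$ is regular and $L_{t,0}h=h$ on the levels $\ge2$. Then there are a real root $s_0$ of $\psi(t,\cdot)$ and $\varepsilon>0$ such that*
$$h=c_0E^{s_0}-c_1\,\partial_sE^s|_{s=s_0}+u,\qquad \|u_j\|=O(e^{-(s_0+\varepsilon)j}).\tag{4}$$
*Either $c_1=0<c_0$, or $c_1>0$ and $t=t_\infty$.*

*In particular $t_1\ge t_\infty$.*

*Proof.* (a) The zeros $t^{(M)}$ of $P_{1,M}$ increase to $t_1$. Take the positive fixed vector of $L_{t^{(M)},0}$ on the levels $\le M$, normalized by $h_1(0)=1$. Bounded distortion makes these vectors uniformly regular. The fixed-point equation makes neighbouring levels uniformly comparable. Arzelà–Ascoli gives a limit.

(b) Neighbouring levels are again comparable. So $\hat h(s)=\sum_je^{sj}h_j$ has a finite abscissa of convergence $s_0$.

Put $R=h-L_t^\infty h$. Its $j$th term has Lipschitz norm $O(\|h_j\|)$. By (1) and interpolation, $\|R_j\|_{C^{1/2}}\le C\rho^{j/2}\|h_j\|$. For $\operatorname{Re}s<s_0$,
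$$(1-M_{t,s})\sum_{j\ge n}e^{sj}h_j=\sum_{j\ge n}e^{sj}R_j+e^{sn}A_th_{n-1}-e^{s(n-1)}B_th_n.\tag{5}$$

Suppose $\psi(t,s_0)\ne0$. Integrate (5) against the eigenmeasure, for real $s<s_0$ close to $s_0$. For large $n$ the sum involving $R$ can be absorbed, giving
$$\sum_{j\ge n}e^{sj}\|h_j\|\le Ce^{sn}\|h_n\|,$$
with $C$ independent of $s$. These tails therefore decay at an exponential rate independent of $s$. This contradicts the definition of $s_0$. Hence $\psi(t,s_0)=0$.

On the line $\operatorname{Re}s=s_0$, the essential spectral radius of $M_{t,s}$ on $C^{1/2}$ is less than $1$. If $M_{t,s}z=z\ne0$, then $|z|\le M_{t,s_0}|z|$. Equality must hold, so $|z|$ is a multiple of $v_{t,s_0}$. Equality in the triangle inequality at the fixed point $0$ of $a$ then forces $e^s>0$. Thus $1-M_{t,s}$ is invertible on this line outside $s_0+2\pi i\mathbb Z$.

By (5) with $n=1$, $\hat h$ continues meromorphically to $\operatorname{Re}s<s_0+2\varepsilon$ for some $\varepsilon>0$. Modulo $2\pi i$, its only possible pole is $s_0$. Near that point it is $c(s)v_{t,s}/(1-e^{\psi(t,s)})$ plus a holomorphic function, where $c(s)$ is scalar and holomorphic.

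Shifting the contour in Cauchy's formula for $h_j$ gives (4), with $c_1=0$ if the root is simple. The coefficients cannot both vanish, by the definition of $s_0$. Positivity of $h$ gives their signs. ∎

## 4. Asymptotics when $t_1=t_\infty$

Fix any regular $h$ with $L_{t_1,0}h=h$, and write it as in (4), with $s_0=s_*$. Throughout this section $t<t_1$ is close to $t_1$.

By Weierstrass preparation, the roots of $\psi(t,\cdot)$ near $s_*$ are $\sigma\pm i\theta$ with $\theta>0$. The functions $\sigma$ and $\theta^2$ are analytic in $t$ at $t_1$, and
$$\theta^2=\frac{2|\psi_t|}{\psi_{ss}}(t_1-t)+O((t_1-t)^2),\qquad \frac{\pi\log\gamma}{\theta}=\frac{\kappa}{\sqrt{t_1-t}}+o(1).\tag{6}$$

**Proposition 4.** *If $c_1>0$, then $P(t)\asymp\gamma^{-\pi/\theta}$. If $c_1=0$, then $P(t)\asymp\gamma^{-\pi/(2\theta)}$. Moreover, for all large $K$,*
$$P_K(t)\le C\gamma^{-K-\pi/\theta},\tag{7}$$
*with $C$ independent of $K$.*

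*Proof.* Write $v_{t,\sigma-i\theta}=Ve^{i\theta\beta}$ with $V>0$ and $\beta$ real. Since $\log v_{t,s}$ is holomorphic and is real for real parameters, $V$ and $\beta$ depend analytically on $t$ at $t_1$, in Lipschitz norm. The sequences
$$X_j=e^{-\sigma j}V\frac{\sin\theta(j+\beta)}\theta,\qquad Y_j=e^{-\sigma j}V\cos\theta(j+\beta),$$
$$\Theta_j^r=e^{-\sigma j}V\frac{\sin\theta(r-j-\beta)}\theta$$
are fixed by $L_t^\infty$. At $t=t_1$ we have $X=-\partial_sE^s|_{s_*}$ and $Y=E^{s_*}$.

Write $L=L_{t,0}$. Fix $\eta>0$ with $3\eta<\varepsilon$, $e^{4\eta}\rho<1$ and $e^\eta<\gamma$. Since $\psi(t_1,s_*\pm\eta)>0$, (2) gives, above a fixed level,
$$(L-1)E^{\sigma\pm\eta}\ge cE^{\sigma\pm\eta}.\tag{8}$$

*Step 1: an approximate solution.* Put $H^0=c_1X+c_0Y+u$, where $u$ comes from (4) and does not depend on $t$. Then
$$(L-1)H^0=(L-L_t^\infty)(c_1X+c_0Y)+(L-1)u,$$
and this vanishes at $t=t_1$. By (1), its $t$-derivative on level $j$ is $O(j^3\rho^je^{-\sigma j}+e^{-(s_*+3\eta)j})$. Hence
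$$|((L-1)H^0)_j|\le C\theta^2e^{-(\sigma+\eta)j}.\tag{9}$$

*Step 2: a corrector.* For a large fixed $J$, put $Z^0=X-2JY+E^{\sigma+\eta}$. By (1) and (8), $((L-1)Z^0)_j\ge ce^{-(\sigma+\eta)j}$ for $j\ge J$. For small $\theta$, $Z^0$ is negative on the levels $\le J$ and positive on level $3J$.

Let $Z^1=\max(Z^0,0)$ on the levels $\le3J$, and $Z^1=Z^0$ above. Where $Z^1=Z^0$, we have $LZ^1\ge LZ^0\ge Z^1$. Elsewhere $LZ^1\ge0=Z^1$. Thus $(L-1)Z^1$ is nonnegative everywhere, and is at least $ce^{-(\sigma+\eta)j}$ for $j\ge3J$.

Set $Z=(3J)^{-1}\sum_{0\le i<3J}L^iZ^1$. Every lower level is reached from level $3J$ in fewer than $3J$ steps. So for all $j\ge1$,
$$((L-1)Z)_j\ge ce^{-(\sigma+\eta)j},\qquad Z_j=X_j-2JY_j+O(e^{-(\sigma+\eta)j}).$$

*Step 3: barriers.* By (9), for a large fixed $R$ the sequences $H^\pm=H^0\pm R\theta^2Z$ satisfy
$$\pm((L-1)H^\pm)_j\ge c\theta^2e^{-(\sigma+\eta)j}\qquad(j\ge1).\tag{10}$$
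Combining the sine and cosine terms gives
$$H_j^\pm=Q_\pm\Theta_j^{r_\pm}+O(e^{-(\sigma+\eta)j}),$$
where
$$Q_\pm\sin\theta r_\pm=\theta(c_0+O(\theta^2)),\qquad -Q_\pm\cos\theta r_\pm=c_1+O(\theta^2).$$
If $c_1>0$, then $Q_\pm\asymp1$ and $r_\pm=\pi/\theta+O(1)$. If $c_1=0$, then $Q_\pm\asymp\theta$ and $r_\pm=\pi/(2\theta)+O(1)$.

Let $n$ be the integer part of $\pi/\theta$ or of $\pi/(2\theta)$, respectively, and divide $H^\pm$ by $Q_\pm$. Then (10) persists. For a large fixed integer $D$,
$$\begin{gathered}|H_j^\pm|\le Ce^{-\sigma j}(1+|n-j|)\quad(j\ge1),\\ H_j^\pm\ge ce^{-\sigma j}\quad(j\le n-D),\qquad H_{n+D}^\pm\le-ce^{-\sigma n}.\end{gathered}\tag{11}$$
To check the positivity, note first that before division $H^\pm\to h>0$ on any fixed set of levels. On the remaining levels $j\le n-D$, multiply by $e^{\sigma j}$. If $c_1>0$, the main term is at least $c\min(j,n-j)$ and the error is $O(e^{-\eta j})$. If $c_1=0$, the main term is at least $c(n-j)$ and the error is $O(ne^{-\eta j})$.

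*Step 4: the upper bound.* Put $k=n-D$. Let $H_j=H_j^-$ for $j<k$, and let $H_j$ be the constant $R_1^{j-k+1}e^{-\sigma k}$ for $j\ge k$. Fix $R_1$ so large that, on each level $j\ge k$, the $a$-edge contributes at most $H_j/2$ to $LH$.

Take $p=C_1\gamma^{-n}$ with $C_1$ large. On the levels $j\ge k$, the $b$-edge contributes at most $Ce^{-pS_j}R_1H_j\le H_j/2$ to $L_{t,p}H$. By (11), also $e^{-pS_{k-1}}H_k\le H_k^-$. So on the levels $<k$ we have $L_{t,p}H\le LH^-\le H$. Lemma 2(b) gives $P(t)\le C_1\gamma^{-n}$.

*Step 5: the lower bound.* Put $H=H^++\varepsilon'e^{-\eta n}E^{\sigma-\eta}$. Fix $\varepsilon'>0$ so small that $H_{n+D}<0$. Then
$$((L-1)H)_j\ge ce^{-\sigma j}e^{\eta(j-n)}\qquad(j\ge1).$$
Above a fixed level this follows from (8). Below it, use (10) and $e^{-\eta n}=o(\theta^2)$.

For $j\le n+D$, (3) and (11) show that replacing $L$ by $L_{t,p}$ costs at most $Cp\gamma^je^{-\sigma j}(1+|n-j|)$. Since $e^\eta<\gamma$, $H$ remains a subsolution on these levels for $p=c'\gamma^{-n}$ with $c'$ small. Take its positive part there and extend by zero. This is a subsolution on all levels, so Lemma 2(c) gives $P(t)\ge c'\gamma^{-n}$.

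*Step 6: proof of (7).* We may assume $D\ge\|\beta\|+3$. Put $r=K+\pi/\theta-D$, so that
$$\Theta_j^r=e^{-\sigma j}V\theta^{-1}\sin\theta(j+\beta-K+D).$$
For $j\ge K-1$ this has Lipschitz norm $O(je^{-\sigma j})$. By (1) and (8), for large $K$ the sequence $\Theta^r-E^{\sigma+\eta}$ is a supersolution on the levels $\ge K$. For $K-1\le j\le r-D$ it lies between $ce^{-\sigma j}$ and $Ce^{-\sigma j}(1+|r-j|)$. These constants do not depend on $K$. Apply Step 4 to it with $n=\lfloor r\rfloor$. ∎

## 5. Smoothness when $t_1=t_\infty$

**Proposition 5.** *$P$ is analytic on a left neighbourhood of $t_1$, and there*
$$|P^{(k)}(t)|\le2\,k!\,C^k(t_1-t)^{-9k/2}P(t)\qquad(k\ge1).$$

By Proposition 4 and (6), every derivative then tends to $0$ at $t_1$. This completes alternative (ii).

*Proof.* Fix $t_0<t_1$ close to $t_1$, and put $\theta=\theta(t_0)$. All constants below are independent of $t_0$. Use the coordinates
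$$t=t_0+\theta^3x,\qquad p=P(t_0)(1+y),\qquad |x|\le1,\quad|y|\le\tfrac12.$$
For real $x$, (6) gives $1/\theta(t)=1/\theta+O(1)$, so $P(t)\asymp P(t_0)$. By (7), we can fix $K$ such that $P_K(t)\le P(t_0)/4$ throughout this range.

Let $T_{t,p}$ be the first-return operator to the levels $\le K$. It is the sum of the operators $H\mapsto e^{-p\tau(w)}|g_w'|^t\,H\circ g_w$, where $w$ is an edge within these levels or an excursion from level $K$ into higher levels. By Lemma 2(d) and bounded distortion, the sum of their Lipschitz operator norms is uniformly bounded, also for complex $x,y$. So $T$ is a bounded holomorphic family on the polydisc.

For real parameters, $T$ has a uniform spectral gap. Indeed, by (H2) and bounded distortion, there are fixed $k\ge2K$ and $R$ such that $T^k$ maps the cone of positive functions with $R$-Lipschitz logarithms into the cone with constant $R/2$. Any two levels $\le K$ are joined by a path of $k$ edges through the loop $b_1$, with weight bounded below. Hence $\sup T^kH\le C\inf T^kH$ on the cone. The image cone has uniformly bounded projective diameter.

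Birkhoff's contraction theorem [Ba] gives a simple leading eigenvalue $\Lambda(t,p)$. It also shows that $\Lambda^{-n}T^n$ converges exponentially to a rank-one projection, with uniform constants.

The series $\Sigma(t,p)$ is comparable to the level-$1$ component of $\sum_nT^n\mathbf 1_1$. It converges if $\Lambda<1$ and diverges if $\Lambda>1$. By Lemma 2(d), $\Lambda(t,P(t))=1$ for real $t$ near $t_0$.

By analytic perturbation theory and the uniform gap, $G(x,y)=\log\Lambda$ is holomorphic and uniformly bounded on a polydisc of fixed radius about the origin. We have $G(0,0)=0$. By (H2), $G_x(0,0)\le\theta^3\log\rho$.

The function $y(x)=P(t)/P(t_0)-1$ is convex, nonincreasing and bounded on $[-1,1]$. So $|y(x)|\le C|x|$. Since $G(x,y(x))=0$ near $0$, it follows that
$$|G_y(0,0)|\ge c\theta^3.$$
On the other hand, $|G(x,y)-G_y(0,0)y|\le C(|x|+|y|^2)$. Apply Rouché's theorem on the circle $|y|=c'\theta^3$. For $|x|\le c''\theta^6$ it gives a unique zero inside, holomorphic in $x$.

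Thus $P$ extends holomorphically to the disc $|t-t_0|<c''\theta^9$, with $|P|\le2P(t_0)$. Cauchy's estimates finish the proof. ∎

## 6. Asymptotics when $t_1>t_\infty$

Take $h$ from Lemma 3(a).

**Step 1: $h_j\asymp e^{-s_+(t_1)j}$.** Otherwise Lemma 3 gives $h_j\asymp e^{-s_-(t_1)j}$. Write $L=L_{t_1,0}$ and fix $s$ strictly between the roots. By (2), $LE^s\le(1-c)E^s$ on the levels $\ge J$, for some $J$.

Let $H=\min(h,RE^s)$, with $R$ so large that $H=h$ on the levels $\le J$. Then $LH\le H$ everywhere. On all high levels $H=RE^s$, so $LH\le(1-c)H$ there. The identity
$$H-L^kH=\sum_{0\le i<k}L^i(H-LH)$$
gives $L^kH\le(1-c')H$ on every level, for some $k$. Hence $L_{t,0}^kH\le H$ for some $t<t_1$. Lemma 2(b) gives $P(t)=0$, a contradiction.

**Step 2: an eigenmeasure.** Let $t<t_1$ be close to $t_1$. Put $p=P(t)$ and $N=\lfloor\log_\gamma(1/p)\rfloor$.

On the levels $\le M$, the dual of $L_{t,P_{1,M}(t)}$ fixes a family of positive measures $m=(m_j)$. Normalize their masses $\mu_j$ by $\mu_1=1$, and put $\mu_{M+1}=0$. Testing against $\mathbf 1_j$ gives
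$$\mu_j\asymp\mu_{j+1}+e^{-P_{1,M}(t)S_{j-1}}\mu_{j'}.\tag{12}$$
For large $M$, backward induction gives $\mu_j\le Ce^{-pS_{j-1}/2}\mu_{j-1}$ for $j\ge N+C$.

Let $M\to\infty$ along a subsequence. The limit $m$ has superexponentially decaying masses and satisfies
$$\langle m,L_{t,p}H\rangle=\langle m,H\rangle\tag{13}$$
for all $H$ of at most exponential growth. By (12), $\mu_{j+1}\le C\mu_j$ always, and $\mu_{j+1}\asymp\mu_j$ for $j\le N$.

**Step 3: its masses.** Write $s=s_-(t)$. We claim
$$\mu_j\le Ce^{sj}\quad(j\ge1),\qquad \mu_j\ge ce^{sj}\quad(j\le N).\tag{14}$$
Fix $\eta>0$ with $2\eta<s_+(t_1)-s_-(t_1)$, $e^\eta\rho<1$ and $e^\eta<\gamma$. Then $\psi(t,s+\eta)\le-c$ and $\psi(t,s-\eta)\ge c$.

For the upper bound take
$$H=\min\big(E^s+E^{s+\eta},\ e^{\eta n}E^{s+\eta}\big).$$
By (2), this is a supersolution above a fixed level $J$. On the levels $\le J$ we have $|H-L_{t,p}H|\le C$. On level $n+D$, for a large fixed $D$, we have $H-L_{t,p}H\ge ce^{-sn}$. So (13) gives $\mu_{n+D}\le Ce^{sn}$.

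For the lower bound take
$$U=E^s-RE^{s+\eta}+e^{-\eta n}E^{s-\eta},\qquad n\le N-D.$$
Fix $R\ge1$ so that $U<0$ on the levels $\le J$. By (2) and (3), for $J<j\le n$,
$$e^{sj}((L_{t,p}-1)U)_j\ge c\big(e^{-\eta j}+e^{\eta(j-n)}\big)-Cp\gamma^j\ge ce^{-\eta j},$$
provided $D$ is large.

Let $H=\max(U,0)$ on the levels $\le n$, and $H=0$ above. Then $L_{t,p}H-H\ge0$ except on level $n$, where it is at least $-Ce^{-sn}$. For large $n$ it is at least $c$ on one fixed level where $U>0$. So (13) gives $\mu_n\ge ce^{sn}$. Comparability of neighbouring masses covers the remaining levels, proving (14).

**Step 4: the pressure.** Fix $k$ such that $c\le|g_w'|\le1/2$ whenever $|w|=k$. By (13) and $L_{t_1,0}h=h$,
$$\langle m,(L_{t,p}^k-L_{t_1,p}^k)h\rangle=\langle m,(L_{t_1,0}^k-L_{t_1,p}^k)h\rangle.$$
The left side is comparable to $(t_1-t)\langle m,h\rangle$, and $\langle m,h\rangle\asymp1$ by Step 1 and (14). On level $j$, the integrand on the right is comparable to $\min(1,p\gamma^j)h_j$. Therefore
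$$t_1-t\asymp p\sum_{j=1}^N\gamma^{(1-\tilde\alpha)j},\qquad \tilde\alpha=\frac{s_+(t_1)-s_-(t)}{\log\gamma}=\alpha+O(t_1-t).$$
In particular $t_1-t\le Cp^c$. So $N(t_1-t)\to0$, and we may replace $\tilde\alpha$ by $\alpha$.

Thus $t_1-t$ is comparable to $p$, $p\log(1/p)$ or $p^\alpha$, according as $\alpha>1$, $\alpha=1$ or $\alpha<1$. This is alternative (i).

## 7. The sign of $\delta$

Take $h$ from Lemma 3(a).

Suppose $\delta<0$. Then $t_\infty<1$. If $t_1<1$, then $\psi(t_1,s)>\psi(1,s)\ge0$ for $s\le0$. So $s_0>0$ in (4), and $\sum_j\int h_j<\infty$. But (H2) gives $L_{1,0}^kh\le(C\rho^k)^{1-t_1}h$, contradicting preservation of the integral. Hence $t_1=1$.

Suppose $\delta\ge0$ and $t_1=1$. The second condition is automatic if $\delta=0$, since then $t_\infty=1$. We have $s_0=0$; for $\delta>0$ this uses Step 1 of Section 6. Define the flux
$$\Phi_j(H)=\int_0^1(A_1H_j-B_1H_{j+1})\,dx.$$
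Integrating $L_{1,0}h=h$ over the levels $\le j$ and using (H1) gives $\Phi_j(h)\to0$. The eigenvalue equation and $\int(A_1+B_1)v=\int v$ give
$$\Phi_j(E^s)=e^{-sj}\,\frac{e^{\psi(1,s)}-1}{e^s-1}.$$
If $\delta>0$, then (4) yields $\Phi_j(h)\to c_0\delta\ne0$, which is impossible. So $\delta>0$ implies $t_1<1$. If $\delta=0$, it yields $\Phi_j(h)\to-c_1\psi_{ss}(1,0)/2$. So $c_1=0$, and $\kappa'=\kappa/2$ by Proposition 4.

Finally let $\delta\le0$. Suppose a set $\mathcal E$ of positive Lebesgue measure on level $1$ never returns to that level. The sets $g_w(\mathcal E)$, for loops $w$ at level $1$, are essentially disjoint. So $\Sigma(1,0)<\infty$ by bounded distortion.

Consequently $U=\sum_nL_{1,0}^n\mathbf 1_1$ is finite, regular, and fixed by $L_{1,0}$ on the levels $\ge2$. We have shown that $h$ has the smallest asymptotic form allowed by Lemma 3(b). Thus $h\le CU$, and
$$h=L_{1,0}^nh\le CL_{1,0}^nU\to0,$$
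a contradiction.

So almost every itinerary returns to level $1$ infinitely often. By bounded distortion, almost every itinerary contains arbitrarily long strings of $b_1$. The corresponding orbits accumulate at a fixed point, which is not in the minimal Cantor set $\omega(0)$. Hence there is no wild attractor. This proves Theorem 1. ∎

## 8. Proofs of Theorems A and B

**Theorem A.** For $f_\lambda$ we have $a_j(x)=\lambda x$ and $b_j(x)=1-(1-\lambda)x$ for all $j$. So (H1) and (H2) hold.

For $t<t_1$, the proof of [BT, Theorem C] identifies $P(t)$ as the zero, in $p$, of the Gurevich pressure of the induced potential. Gurevich pressure is the supremum over finite subsystems [Sa, Theorem 2]. For $t\ge t_1$ we have $P(t)=0$, which is approached by the loops $a_jb_{j+1}$. So (H3) holds.

Here $e^{\psi(t,s)}=e^s\lambda^t+e^{-s}(1-\lambda)^t$. Hence
$$t_\infty=\frac{-\log4}{\log[\lambda(1-\lambda)]},\qquad \kappa=\frac{\pi\Gamma}2,\qquad \delta=2\lambda-1.$$
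For $\lambda<1/2$ we have $s_-(1)=0$ and $s_+(1)=\log((1-\lambda)/\lambda)$. Theorem 1 gives the first four lines.

For $\lambda>1/2$ and $t=t_\infty$, direct substitution shows that
$$h_j=(2\lambda^t)^j\big[1+(j-1)(1-2(1-\lambda)^t)\big]$$
is fixed by $L_{t,0}$. Since $(1-\lambda)^t<1/2$, it is positive and has $c_1>0$. Lemma 2(b) gives $t_1=t_\infty$, and Proposition 4 gives the fifth line. Smoothness follows from Proposition 5 and analyticity below $t_1$. ∎

**Theorem B.** We use two published results.

*Przytycki–Rivera-Letelier [PR, Theorems A and B].* Consider a $C^3$ interval map with non-flat critical points, and a transitive core of positive entropy in which all periodic orbits are hyperbolic repelling. Then $P(t)$ is the supremum of the pressures of hyperbolic subsets, and $P$ is analytic on $(0,t_1)$.

This applies to $\mathcal F_\ell$ by the standard theory of maps with negative Schwarzian derivative [dMvS]. It gives (H3).

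*Smania [Sm, Theorem 2].* For even $\ell\ge4$, the Fibonacci renormalization operator has a hyperbolic two-cycle. Its stable manifold contains all sufficiently deep renormalizations of every real-analytic Fibonacci map of order $\ell$. The two maps of the cycle have the same central branch.

In our notation, there are therefore scales $r_k>0$ such that
$$r_{k+1}/r_k\to\lambda_*\in(0,1),\qquad \phi_k(r_k\,\cdot)/r_k\to\phi$$
exponentially fast. The second convergence holds on a complex neighbourhood of an interval containing $[0,q_{k+1}/r_k]$ for large $k$. The limit depends only on $\ell$, has $0$ as its only critical point there, and satisfies $\phi(0)>0$.

It follows that $d_k/r_k$ converges exponentially to a simple zero $d>0$ of $\phi$. Inverting on $[\lambda_*d,d]$ gives (H1), with limits depending only on $\ell$. Moreover $\phi(0)>\phi(\lambda_*d)=d/\lambda_*$, so $\lim q_k/d_{k-1}>1$.

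Hence $J_k=(-q_{k+2},q_k)$ extends $[0,d_{k-1}]$ by a definite proportion on both sides. These intervals are nested, and $\phi_k^{-1}$ maps $J_k$ diffeomorphically onto $(0,q_{k+1})\subset J_{k+1}$. So every $g_w$ extends, as an inverse branch, to a fixed neighbourhood of $[0,1]$.

The Koebe principle [dMvS] now bounds the distortion of all $g_w$. Each cylinder splits into two cylinders of comparable length, so lengths decay exponentially. This gives (H2), and Theorem 1 applies. ∎

## 9. Proof of Theorem C

By Theorem 1, $\delta>0$. So $t_\infty<1$ and $\psi(t_\infty,s)>\psi(1,s)\ge0$ for $s\ge0$. Hence $s_*<0$. We will alter finitely many of the maps $b_j$.

### 9.1. Where the branches can be altered

Write ${\uparrow}k$ for an uninterrupted, possibly empty, climb by $a$-edges to level $k$. The three *ascents* from level $j$ are
$$a_j,\qquad b_j{\uparrow}(j+1),\qquad b_jb_{j'}{\uparrow}(j+1).$$
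The cylinders of the last two lie at the two ends of $[b_j]$. Let $G_j$ be the closed interval between them, and put $D_j=b_j^{-1}(G_j)$.

**Lemma 6.** *For $0<k<S_i$, the interval $|f^k|([0,d_i])$ avoids the interior of every $d_{j-1}G_j$.*

*Proof.* We use induction on $i$. For $i\le2$ these intervals lie in $[d_0,q_0]$. Let $i\ge3$ and put $j=i-2$. Times $k<S_{i-1}$ are covered by induction.

At time $S_{i-1}$ the image is $I=[d_j,q_{j+1}]\subset[d_j,d_{j-1}]$. The remaining time is $S_j=S_{j-1}+S_{j'-1}$. So $I'=\phi_{j-1}(I)\subset[0,d_{j'-1}]$ satisfies
$$\phi_{j'-1}(I')=[0,q_i]\subset[0,d_j].$$
After rescaling, $I'$ therefore lies in $[b_{j'}{\uparrow}(j+1)]$ and $I$ lies in $[b_jb_{j'}{\uparrow}(j+1)]$. Both are contained in cylinders of ascents. The intermediate iterates of $I$ and $I'$ are covered by induction. ∎

For $j\le K$, let $\tilde b_j$ be any $C^\infty$ embedding equal to $b_j$ outside a compact subset of the interior of $D_j$. Let $\xi$ be the odd diffeomorphism which is $b_j\circ\tilde b_j^{-1}$, rescaled, on each $d_{j-1}G_j$ with $j\le K$, and is the identity off these intervals and their reflections. Put $\tilde f=f\circ\xi$.

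By Lemma 6, $\tilde f^k=f^k\circ\xi$ on $[0,d_i]$ for $1\le k\le S_i$. So $\tilde f$ has the same critical orbit as $f$, and agrees with $f$ near $\omega(0)$. In particular it is a Fibonacci map with a wild attractor. Its edge maps are those of $f$, except that $b_j$ becomes $\tilde b_j$ for $j\le K$. Thus (H1) holds with the same limits.

It remains to choose the $\tilde b_j$ and check (H2). That condition makes all periodic orbits in the core hyperbolic repelling. The core is then transitive [dMvS], so [PR] gives (H3) and analyticity on $(0,t_1)$.

### 9.2. Paths that are not altered

Call a path *plain* if it is a concatenation of ascents starting at levels $\le K$ and single edges starting at levels $>K$. The map $g_w$ of a plain path is not altered.

Put $t=t_\infty$, and fix $0<\eta<-s_*$ with $e^\eta\rho<1$. Let $H=E^{s_*}-E^{s_*+\eta}$. By (2), we can fix $K\ge4$ such that on the levels $j\ge K-3$,
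$$H>0,\qquad H-L_{t,0}H\ge ce^{-(s_*+\eta)j}.$$
Let $L'$ be the restriction of $L_{t,0}$ to the levels $\ge K-2$. Then $\sum_k(L')^k(H-L'H)\le H$.

A plain path from a level $\ge K$ stays in levels $\ge K-2$ and cannot end below $K$. A plain path from a lower level makes fewer than $K$ ascents before it ends or reaches level $K$. Evaluating the last inequality on level $K$ therefore gives
$$\sum_{\substack{w\text{ plain, from level }i\\ \text{to a level}\,\le K}}\|g_w'\|^t\le Ce^{(s_*+\eta)i}.\tag{15}$$

### 9.3. Part (a)

Take $n>K+1$ large and $\epsilon>0$ small. For $j\le K$, consider the paths from level $j'$
$$u_j=({\uparrow}j)\,b_jb_{j'}({\uparrow}n),\qquad \hat u_j=b_{j'}({\uparrow}j)\,b_jb_{j'}({\uparrow}n).$$
Their cylinders lie in $D_j$ and adjoin its left and right ends, respectively. All these paths are plain except $\hat u_1=b_1u_1$.

Choose $\tilde b_j$ so that:

- $|\tilde b_j'|\le C/|[u_j]|$ on $[u_j]$;
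- $|\tilde b_j'|\le C$ on a tiny interval $T_j$ at the right end of $D_j$;
- $|\tilde b_j'|\le\epsilon$ on the rest of $D_j$.

Here $C$ is independent of $n$ and $\epsilon$, and $[u_j]$ is mapped onto most of $G_j$. Take $T_j\subset[\hat u_j]$, where cylinders now refer to the altered system. This is possible for $j=1$ too, because $[\hat u_1]=\tilde b_1([u_1])$ then has length at least $|G_1|/2$.

Call $b_ju_j$ and $b_j\hat u_j$ *jumps*. They end at level $n$. By bounded distortion for $f$, their derivatives are bounded independently of $n$ and $\epsilon$.

Split any itinerary into blocks from left to right. At a level $>K$, take one edge. At a level $j\le K$, take an ascent or a jump if one occurs. Otherwise take the single edge $b_j$ and call it *cheap*. Its derivative at the relevant point is at most $\epsilon$.

A *round* is a jump or cheap edge, followed by the plain path up to the next jump or cheap edge. By (15), the $t$th powers of the derivative bounds for all rounds from a given level sum to at most
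$$C\big(\epsilon^t+e^{(s_*+\eta)n}\big).\tag{16}$$
Since $s_*+\eta<0$, we can make this less than $1/2$.

Each round then has derivative at most $1/2$. It also has derivative at most $C_n\rho^{\rm length}$, by (H2) for $f$. Together these give a bound $\tilde\rho^{\,\rm length}$ for some $\tilde\rho<1$. Any initial segment of an itinerary consists of rounds, at most two further plain paths, and boundedly many other edges. This proves (H2) for $\tilde f$.

Finally, evaluate each loop $w$ at level $1$ at the fixed point of $\tilde b_1$. In the itinerary $wb_1b_1\cdots$, the end of $w$ is a block boundary, because ascents and jumps end with $a$-edges. So $w$ is a plain path followed by rounds. By (15) and (16), $\Sigma(t_\infty,0)<\infty$ for $\tilde f$.

Lemma 2(d) gives $P(t_\infty)=0$. Hence $t_1=t_\infty$, and Theorem 1 proves (a).

### 9.4. Part (b)

We change $\tilde b_K$ further. For $1\le i\le M$, let $w_i$ be $a_{K-1}b_K{\uparrow}(K+i)$ followed by the straight descent to level $K$. These paths are plain. Their cylinders lie in $D_K$, with interiors disjoint from each other and from $[u_K]$ and $[\hat u_K]$.

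Keep the previous bounds outside these cylinders. Inside them, arrange that
$$|(\tilde b_K\circ g_{w_i})'|\le C/M\ \text{ on }[0,1],\qquad |(\tilde b_K\circ g_{w_i})'|\ge c/M\ \text{ on }G_K,$$
with $c,C$ independent of $M$. This is possible because $G_K\subset(0,1)$. For small constants it uses at most a quarter of the length of $G_K$.

Allow rounds to begin also with a block $b_Kw_i$. For large $M$ these rounds have derivative at most $1/2$, so the proof of (H2) is unchanged.

The $M$ maps $\tilde b_K\circ g_{w_i}$ send $G_K$ into itself. Their concatenations show that $P(t)>0$ whenever $M(c/M)^t>1$. Hence $t_1\to1$ as $M\to\infty$. Since $\delta>0$, Theorem 1 gives $t_1<1$, and alternative (i) applies for large $M$. ∎
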